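\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Oc}{\mathcal O}
\newcommand{\ag}{\mathfrak a}
\newcommand{\fg}{\mathfrak f}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\hg}{\mathfrak h}
\newcommand{\nf}{\mathfrak n}
\newcommand{\pg}{\mathfrak p}
\newcommand{\zg}{\mathfrak z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title[Rigidity of low-dimensional nilpotent Lie groups]
{A topological proof of $C^*$-rigidity for low-dimensional nilpotent Lie groups}
\author{Claude}
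\date{Autonomous unpublished manuscript}

\begin{abstract}
I.~Belti\c t\u a and D.~Belti\c t\u a proved that a nilpotent Lie group of dimension at most five is determined, among exponential Lie groups, by the Morita equivalence class of its $C^*$-algebra. We give a short proof, using only the space of coadjoint orbits, which shows that the topology of the unitary dual already determines the group. The argument also covers products of Heisenberg groups with vector groups, the filiform groups, and the free two-step nilpotent group on three generators.
\end{abstract}

\maketitle

\section{Introduction}

How much of a Lie group $G$ can be read off from its $C^*$-algebra $C^*(G)$, or from its unitary dual $\widehat G$? Non-isomorphic exponential Lie groups can have isomorphic $C^*$-algebras, and Lin and Ludwig \cite{LiLu13} asked whether this can happen for nilpotent ones. I.~Belti\c t\u a and D.~Belti\c t\u a \cite{BB21} showed that it cannot happen if one of the groups has dimension at most five. They used the first of the following two notions.

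\begin{definition}
An exponential Lie group $G$ is \emph{stably $C^*$-rigid} if it is isomorphic to every exponential Lie group $H$ such that $C^*(H)$ is Morita equivalent to $C^*(G)$. It is \emph{dually rigid} if it is isomorphic to every exponential Lie group $H$ such that $\widehat H$ is homeomorphic to $\widehat G$.
\end{definition}

Morita equivalent $C^*$-algebras have homeomorphic spectra \cite[Cor.~3.33]{RW98}, so dual rigidity implies stable $C^*$-rigidity.

\subsection*{Main results and organization}
We prove the two main theorems of \cite{BB21}, the second in a stronger form.

\begin{theorem}\label{thmA}
A nilpotent Lie group $G$ with $\dim[\gg,\gg]\le1$ is dually rigid.
\end{theorem}

\begin{theorem}\label{thmB}
A nilpotent Lie group of dimension at most $5$ is dually rigid. In particular, it is stably $C^*$-rigid.
\end{theorem}

Theorem~\ref{thmA} is \cite[Thm.~1.2]{BB21}, and the last sentence of Theorem~\ref{thmB} is \cite[Thm.~1.3]{BB21}. In \cite[Prop.~5.13]{BB21} the dual is shown to suffice when \emph{both} groups are known to have dimension at most five, by means of explicit descriptions of the individual duals. The dimension of the unknown group is then bounded with operator-algebraic tools: upper multiplicities, bounded-trace ideals, their behaviour under Morita equivalence, and Connes' Thom isomorphism in $K$-theory. The later papers \cite{BB25a,BB25b} extend the rigidity of the Heisenberg groups to the class of all simply connected Lie groups, and \cite{BB25c} studies groups with orbits of dimension at most two. All three take the theorems of \cite{BB21} as input. Some restriction on the dimension is needed in Theorem~\ref{thmB}, since there are non-isomorphic $7$-dimensional nilpotent Lie groups with homeomorphic duals \cite{BB25b}.

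Our proof needs none of those tools and no description of an individual dual. Its main new step, in Section~\ref{sec:char}, is that for every nilpotent Lie group the characters form the smallest nonempty closed subset of $\widehat G$ that is invariant under all homeomorphisms. The topology of their complement then gives two invariants. Its connectivity determines $\min\{\dim[\gg,\gg],3\}$, and this proves Theorem~\ref{thmA} in Section~\ref{sec:heis}. The number of limits that a sequence can have in it is estimated in Section~\ref{sec:five}, by counting roots of polynomials, and this leads to Theorem~\ref{thmB}. Section~\ref{sec:other} treats the filiform groups and the free two-step group of dimension six.

Several ideas come from earlier work. From \cite{BB21} we keep the plan of comparing the characters and the index, the test for $\dim[\gg,\gg]=1$ by disconnectedness, the passage to the quotient by the centre in index one, and the use of the number of limits to tell two five-dimensional groups apart. Limits of polarizations are used in \cite{BB21,BB25c}. Limits of shrinking orbits are familiar from the study of the cortex; see \cite{BK88}. Describing limits in the dual of a filiform group by translates of polynomials goes back to \cite{Lu90,ALS07}, and Lemma~\ref{count} adapts that idea.

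\section{Preliminaries}

\subsection{Notation}
Nilpotent Lie groups are assumed connected and simply connected. A Lie group is exponential if its exponential map is bijective. We write $g\xi$ for the coadjoint action of $G$ on $\gg^*$, and $\Oc_\xi$ for the orbit of $\xi$. The radical of the form $\langle\xi,[\cdot,\cdot]\rangle$ is $\gg(\xi)$, so that $\dim\Oc_\xi=\dim\gg/\gg(\xi)$. Put $\gg'=[\gg,\gg]$ and
\[
a(G)=\dim\gg/\gg',\qquad d(G)=\dim\gg',\qquad \ind G=\min_{\xi\in\gg^*}\dim\gg(\xi).
\]
The quotient map $q\colon\gg^*\to\gg^*/G$ is continuous and open. Hence
\begin{equation}\label{conv}
\Oc_n\to\Oc_\xi\iff\text{there are $\xi_n\in\Oc_n$ with $\xi_n\to\xi$.}
\end{equation}
The fixed points in $\gg^*$ are the \emph{characters}. They form the subspace $\Ch(G)=(\gg')^\perp$, which we also regard as a closed subset of $\gg^*/G$, homeomorphic to $\RR^{a(G)}$.

We write $\ag_k$ for the abelian Lie algebra of dimension $k$ and $\hg_{2m+1}$ for the Heisenberg algebra of dimension $2m+1$. The filiform algebra $\fg_n$ has a basis $X_1,\dots,X_n$ with nonzero brackets $[X_n,X_j]=X_{j-1}$, $2\le j\le n-1$.

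\subsection{Classical facts}
Apart from the list of nilpotent Lie algebras of dimension at most five, recalled in Subsection~\ref{sub:proof}, we quote four facts from Lie theory. In (F2)--(F4) the group $G$ is nilpotent.

\begin{enumerate}[(F1)]
\item If $G$ is exponential, then no $\ad x$, $x\in\gg$, has a nonzero purely imaginary eigenvalue, and $\widehat G$ is homeomorphic to $\gg^*/G$ \cite{LL94}, \cite[Ch.~5]{FL15}. We identify these two spaces.
\item The coadjoint orbits are closed submanifolds of $\gg^*$. Each $\xi$ has a \emph{polarization}, that is, a subalgebra $\pg$ of codimension $\frac12\dim\Oc_\xi$ with $\langle\xi,[\pg,\pg]\rangle=0$. Every polarization satisfies $(\exp\pg)\xi=\xi+\pg^\perp$ \cite[\S\S1.3, 3.1]{CG90}.
\item Some dense open subset of $\widehat G$ is homeomorphic to an open subset of $\RR^{\ind G}$ \cite[Thms.~3.1.6, 3.1.9]{CG90}.
\item Every nonempty closed subset of $\widehat G$ has a nonempty relatively open Hausdorff subset. This holds for the spectrum of any postliminal $C^*$-algebra \cite[3.2.2, 4.4.5]{Dix77}.
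\end{enumerate}

\subsection{Two lemmas}
The first lemma is known (see \cite[Lemma~4.1]{BB21}); here is a direct proof.

\begin{lemma}\label{nilp}
If $G$ is nilpotent, $H$ is exponential, and $\widehat H$ is homeomorphic to $\widehat G$, then $H$ is nilpotent.
\end{lemma}

\begin{proof}
By (F2) the points of $\widehat G$ are closed, so the coadjoint orbits of $H$ are closed. Suppose $H$ is not nilpotent. By Engel's theorem and (F1), some $\ad^*x$ has an eigenvalue with nonzero real part, which we may take negative by changing the sign of $x$. Then $\exp(tx)\xi\to0$ as $t\to+\infty$ for some $\xi\ne0$, and $\Oc_\xi$ is not closed.
\end{proof}

From now on all groups are nilpotent.

\begin{lemma}\label{ray}
Let $\eta\in\gg^*\setminus\{0\}$.
\begin{enumerate}[\rm(i)]
\item The orbits $\Oc_{s\eta}$, $s\in\RR$, are pairwise distinct.
\item If an orbit $\Oc$ contains a polynomial curve $\gamma$ of degree $m\ge1$ with leading coefficient $\eta$, then the sequence of orbits $n^{-m}\Oc$ converges to $\Oc_{s\eta}$ for every $s\ge0$.
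\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group acts by unipotent operators, whose only eigenvalue is $1$.

(ii) We have $n^{-m}\gamma(ns^{1/m})\to s\eta$.
\end{proof}

If $\xi$ is not a character, then $\Oc_\xi$ contains a nonconstant polynomial curve, namely $t\mapsto\exp(tx)\xi$ with $x\notin\gg(\xi)$.

\section{The characters are a topological invariant}\label{sec:char}

Call a subset of $\widehat G$ \emph{characteristic} if it is closed and invariant under every homeomorphism of $\widehat G$ onto itself.

\begin{proposition}\label{char}
$\Ch(G)$ is the smallest nonempty characteristic subset of $\widehat G$.
\end{proposition}

\begin{proof}
The dilations $\xi\mapsto t\xi$, $t\neq0$, and the translations by characters commute with the coadjoint action, so they induce homeomorphisms of $\widehat G$. A nonempty characteristic set therefore contains $0$ (let $t\to0$), and hence all of $\Ch(G)$. Thus the intersection $Y$ of all nonempty characteristic sets is characteristic and contains $\Ch(G)$.

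The points of $Y$ that have no Hausdorff neighbourhood in $Y$ form a characteristic set. By (F4) it is a proper subset of $Y$, so it is empty. In particular $0$ has a Hausdorff open neighbourhood $W$ in $Y$.

Suppose $Y$ contains an orbit $\Oc$ that is not a character. By Lemma~\ref{ray}, a sequence of dilates of $\Oc$ converges to each of the distinct orbits $\Oc_{s\eta}$, $s\ge0$, for some $\eta\ne0$. The sequence and its limits lie in $Y$, and $\Oc_{s\eta}\in W$ for all small $s$. This is impossible because $W$ is Hausdorff. So $Y=\Ch(G)$.
\end{proof}

\begin{definition}
Let $\nu(G)\in\{0,1,\dots,\infty\}$ be the supremum, over all sequences in $\widehat G$, of the number of limits of the sequence that are not characters.
\end{definition}

\begin{corollary}\label{inv}
Every homeomorphism $\widehat G\to\widehat H$ maps $\Ch(G)$ onto $\Ch(H)$. If one exists, then
\[
a(G)=a(H),\qquad \nu(G)=\nu(H),\qquad \ind G=\ind H.
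\]
\end{corollary}

\begin{proof}
Proposition~\ref{char} gives the first assertion and hence the equality for $\nu$. By invariance of domain it also gives the equality for $a$. The equality of the indices follows from (F3) and invariance of domain, since two dense open sets meet.
\end{proof}

\section{Connectivity and the Heisenberg groups}\label{sec:heis}

\begin{proposition}\label{conn}
If $\widehat G$ and $\widehat H$ are homeomorphic, then
\[
\min\{d(G),3\}=\min\{d(H),3\}.
\]
In particular, if $d(G)\le2$, then $\dim H=\dim G$.
\end{proposition}

\begin{proof}
Put $d=d(G)$ and $U=\widehat G\setminus\Ch(G)$. By Corollary~\ref{inv} it is enough to recover $\min\{d,3\}$ from the topology of $U$; the last assertion then follows from $\dim G=a(G)+d(G)$. We have
\[
\Omega:=q^{-1}(U)\cong\RR^{a(G)}\times(\RR^d\setminus\{0\}).
\]
Since $q$ is open and has connected fibres, an open subset of $U$ is connected if and only if its preimage is. So $d=0$ exactly when $U$ is empty, and $d=1$ exactly when $U$ is disconnected. For $d\ge2$ we claim that $d=2$ if and only if
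\begin{equation}\label{uni}
\text{$U$ is a union of two connected open sets with disconnected intersection.}
\end{equation}

If $d\ge3$, then $H_1(\Omega)=0$. For connected open sets $A,B$ that cover $\Omega$ and meet, the Mayer--Vietoris sequence gives $\widetilde H_0(A\cap B)=0$. So \eqref{uni} fails.

If $d=2$, Engel's theorem gives a basis $y,z$ of $\gg'$ with $[\gg,z]=0$ and $[\gg,y]\subseteq\RR z$. The sets
\[
\Omega_\pm=\gg^*\setminus\{\xi\mid \langle\xi,z\rangle=0,\ \pm\langle\xi,y\rangle\le0\}
\]
are open and $G$-invariant. Each is the product of a slit plane and $\RR^{a(G)}$, so it is connected. Their union is $\Omega$, and their intersection $\{\xi\mid\langle\xi,z\rangle\ne0\}$ is disconnected. So \eqref{uni} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $H$ be exponential with $\widehat H$ homeomorphic to $\widehat G$. By Lemma~\ref{nilp} it is nilpotent. By Corollary~\ref{inv} and Proposition~\ref{conn} it has the same $a$, $d$ and index as $G$. A nilpotent Lie algebra with $d=0$ is abelian and is determined by $a$. One with $d=1$ is of the form $\ag_k\times\hg_{2m+1}$, and it is determined by $a=k+2m$ and by its index $k+1$.
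\end{proof}

\section{Groups of dimension at most five}\label{sec:five}

\subsection{Counting limits}

\begin{lemma}\label{count}
Let $G$ be nonabelian and $c$-step nilpotent.
\begin{enumerate}[\rm(i)]
\item If all coadjoint orbits have dimension at most $2$, then $\nu(G)\le c-1$.
\item If $m\in\{2,3\}$ and $(\ad x)^m\neq0$ for some $x\in\gg$, then $\nu(G)\ge m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let a sequence $\Oc_n$ converge to distinct orbits $\Oc_{\xi_1},\dots,\Oc_{\xi_k}$ that are not characters. As $\Ch(G)$ is closed, we may assume $\dim\Oc_n=2$ for all $n$. By \eqref{conv} there are $\xi_{i,n}\in\Oc_n$ with $\xi_{i,n}\to\xi_i$.

A polarization $\pg_n$ at $\xi_{1,n}$ has codimension one. So it is an ideal containing $\gg'$, and it is a polarization at every point of $\Oc_n$. Fix an inner product on $\gg$, and let $x_n$ be a unit normal to $\pg_n$. Since $G=\exp(\RR x_n)\exp\pg_n$, (F2) gives numbers $t_{i,n}$ with
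\begin{equation}\label{par}
\xi_{i,n}\in\exp(t_{i,n}x_n)\xi_{1,n}+\pg_n^\perp .
\end{equation}
Passing to a subsequence, assume $x_n\to x$, and let $\pg$ be the hyperplane normal to $x$. In the limit, $\pg\supseteq\gg'$ and $\langle\xi_i,[\pg,\pg]\rangle=0$. So $\pg$ is a polarization at each $\xi_i$.

If $t_{i,n}-t_{j,n}$ has a finite cluster point $t$, then \eqref{par} gives $\exp(tx)\xi_j\in\xi_i+\pg^\perp\subseteq\Oc_{\xi_i}$, whence $i=j$. Therefore
\begin{equation}\label{far}
|t_{i,n}-t_{j,n}|\to\infty\quad\text{for } i\ne j.
\end{equation}

Since $\xi_i$ is not a character, the functional $\langle\xi_i,[x,\cdot]\rangle$ is nonzero on $\pg$. Choose $y\in\pg$ at which none of these $k$ functionals vanishes, and $y_n\in\pg_n$ with $y_n\to y$. The polynomials $f_n(t)=\langle\exp(tx_n)\xi_{1,n},y_n\rangle$ have degree at most $c-1$, and by \eqref{par}
\[
f_n(t+t_{i,n})=\langle\exp(tx_n)\xi_{i,n},y_n\rangle\longrightarrow\langle\exp(tx)\xi_i,y\rangle
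\]
coefficientwise. Each limit polynomial is nonconstant by the choice of $y$, so it has a complex root. By Hurwitz's theorem, for large $n$ the nonzero polynomial $f_n$ has a complex root within a fixed distance of each $t_{i,n}$. By \eqref{far} these $k$ roots are distinct, so $k\le c-1$.

(ii) Put $D=\ad^*x$ and choose $\xi$ with $D^m\xi\ne0=D^{m+1}\xi$. Define a linear map $L$ from the polynomials of degree at most $m$ to $\gg^*$ by $L(t^j/j!)=D^{m-j}\xi$. Then $DL(p)=L(p')$, so $\exp(sx)L(p)=L(p(\,\cdot+s))$. The functional $\eta=L(t)$ is not a character, because $D\eta\ne0$.

Take $p=t^2-1$ if $m=2$, and $p=t(t-1)(t-3)$ if $m=3$. Put $p_n(t)=np(t/n)$. For each root $\tau$ of $p$ we have $p_n(t+n\tau)\to p'(\tau)t$, so the orbit of $L(p_n)$ converges to the orbit of $p'(\tau)\eta$. The $m$ numbers $p'(\tau)$ are distinct and nonzero, and Lemma~\ref{ray}(i) finishes the proof.
\end{proof}

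For groups with two generators, part (i) has a converse.

\begin{lemma}\label{two}
If $a(G)=2$ and $\nu(G)<\infty$, then all coadjoint orbits have dimension at most $2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{ray} and the finiteness of $\nu(G)$,
\begin{equation}\label{lead}
\text{a nonconstant polynomial curve in an orbit has leading coefficient in $\Ch(G)$.}
\end{equation}
Suppose $\dim\Oc_\xi\ge4$, and let $\pg$ be a polarization at $\xi$. Applying \eqref{lead} to the lines in $\xi+\pg^\perp$ gives $\pg^\perp\subseteq\Ch(G)$. Since $\dim\pg^\perp\ge2=a(G)$, equality holds. Thus $\xi+\Ch(G)\subseteq\Oc_\xi$, and so $\Oc_\xi+\Ch(G)=\Oc_\xi$. Consequently a linear projection $P$ of $\gg^*$ with kernel $\Ch(G)$ maps $\Oc_\xi$ into itself.

As $\dim\gg/\gg(\xi)>\dim\gg/\gg'$, there is $x\in\gg$ with $\langle\xi,[x,\gg']\rangle\ne0$. Then $t\mapsto P(\exp(tx)\xi)$ is a nonconstant polynomial curve in $\Oc_\xi$. Its leading coefficient is a nonzero element of the range of $P$, hence not a character. This contradicts \eqref{lead}.
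\end{proof}

\subsection{Groups of index one}

\begin{lemma}\label{one}
If $G$ is nonabelian and $\ind G=1$, then its centre $Z$ has dimension one, and the subspace $\widehat{G/Z}=\zg^\perp/G$ of $\widehat G$ consists exactly of the limits of the sequences that have more than one limit.
\end{lemma}

\begin{proof}
Choose $\xi$ with $\dim\gg(\xi)=1$. As $0\ne\zg\subseteq\gg(\xi)$, we have $\zg=\RR z$ for some $z\neq0$. The orbit $\Oc_\xi$ is a closed submanifold of full dimension in the hyperplane $\xi+\zg^\perp$, so it equals that hyperplane. It does not contain the fixed point $0$, so $\langle\xi,z\rangle\ne0$. By dilation, the orbits outside $\zg^\perp$ are the hyperplanes $E_t=\{\eta\mid\langle\eta,z\rangle=t\}$, $t\ne0$. The continuous function $\Oc_\eta\mapsto\langle\eta,z\rangle$ separates each $E_t$ from every other point of $\widehat G$. On the other hand, $E_{1/n}$ converges to every point of $\zg^\perp/G$, a set with more than one point.
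\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}\label{sub:proof}
By Theorem~\ref{thmA} we may assume $d(G)\ge2$. According to \cite[Prop.~1]{Dix58}, the nilpotent Lie algebras of dimension at most five with $d\ge2$ are $\fg_4$, $\ag_1\times\fg_4$, $\fg_5$, and the following four, named as in \cite{BB21}:
\begin{align*}
\nf_{5,2}&:\ [X_5,X_4]=X_2,\ [X_5,X_3]=X_1;\\
\nf_{5,3}&:\ [X_5,X_4]=X_2,\ [X_5,X_2]=[X_4,X_3]=X_1;\\
\nf_{5,4}&:\ [X_5,X_4]=X_3,\ [X_5,X_3]=X_2,\ [X_4,X_3]=X_1;\\
\nf_{5,6}&:\ [X_5,X_4]=X_3,\ [X_5,X_3]=X_2,\ [X_5,X_2]=[X_4,X_3]=X_1.
\end{align*}
Their invariants are as follows; the blank entries are not needed.
\[
\begin{array}{c|ccccccc}
 &\fg_4&\nf_{5,3}&\nf_{5,2}&\ag_1\times\fg_4&\nf_{5,6}&\nf_{5,4}&\fg_5\\ \hline
d&2&2&2&2&3&3&3\\
a&2&3&3&3&2&2&2\\
\ind&2&1&3&3&1&3&3\\
\nu& & &\le1&2& &\le2&3
\end{array}
\]
Indeed, for $\nf_{5,3}$ and $\nf_{5,6}$ the orbit of $X_1^*$ has dimension $4$. For the other five algebras the orbits have dimension at most $2$, since $\nf_{5,4}$ has a centre of codimension three and the rest have an abelian ideal of codimension one. The last row comes from Lemma~\ref{count}: the algebras $\nf_{5,2}$, $\ag_1\times\fg_4$, $\nf_{5,4}$, $\fg_5$ have $c=2,3,3,4$ respectively, and $(\ad X_n)^{n-2}\ne0$ in $\fg_n$.

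Let $H$ be exponential with $\widehat H$ homeomorphic to $\widehat G$. By Lemma~\ref{nilp} it is nilpotent, by Proposition~\ref{conn} we have $d(H)\ge2$, and by Corollary~\ref{inv} it has the same $a$, $\nu$ and index as $G$. We claim that $\dim H=\dim G$.

\begin{itemize}
\item If $d(G)=2$, this is Proposition~\ref{conn}.
\item If $\gg=\nf_{5,6}$, then $G$ and $H$ have index one. By Lemma~\ref{one} their centres $Z_G$ and $Z_H$ are one-dimensional, and $G/Z_G$ and $H/Z_H$ have homeomorphic duals. Since $d(G/Z_G)=2$, Proposition~\ref{conn} shows that these quotients have the same dimension.
\item If $\gg=\nf_{5,4}$ or $\gg=\fg_5$, then $a(H)=2$ and $\nu(H)<\infty$. By Lemma~\ref{two} the largest orbits of $H$ have dimension $2$, so $\dim H=\ind H+2=5$.
\end{itemize}
Thus $\hg$ also appears in the table. The numbers $a$, $\ind$ and $\nu$ distinguish its seven columns, so $\hg\cong\gg$ and $H\cong G$. \qed

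\section{Further examples}\label{sec:other}

The groups below are shown to be stably $C^*$-rigid in \cite[Thms.~6.3, 6.6]{BB21}. The same invariants give more.

\begin{theorem}
The filiform groups $F_n$, $n\ge3$, and the free two-step nilpotent Lie group $N$ on three generators are dually rigid.
\end{theorem}

\begin{proof}
By Lemma~\ref{nilp} we need only compare with a nilpotent group $H$. The orbits of $F_n$ and of $N$ have dimension at most $2$, so $\nu(F_n)<\infty$ and $\nu(N)\le1$ by Lemma~\ref{count}(i).

Suppose $\widehat H$ is homeomorphic to $\widehat N$. Then $a(H)=3$, $d(H)\ge3$ and $\nu(H)\le1$. By Lemma~\ref{count}(ii), $(\ad x)^2=0$ for all $x\in\hg$. So $[x,[y,z]]$ is alternating in its three arguments, and the Jacobi identity gives $3[x,[y,z]]=0$. Hence $H$ is a quotient of $N$, and $d(H)\ge3$ forces $H\cong N$.

Suppose $\widehat H$ is homeomorphic to $\widehat{F_n}$. By Theorem~\ref{thmB} we may assume $n\ge6$. We have $a(H)=2$ and $\ind H=n-2$. By Lemma~\ref{two} the orbits of $H$ have dimension at most $2$, so $\dim H=n$. What remains is a special case of the classification in \cite{ACL95}, which we check directly. Let $x,y$ generate $\hg$, and put $z=[x,y]$ and $\hg^3=[\hg,\hg']$, so that $\hg'=\RR z\oplus\hg^3$. Every form $\langle\xi,[\cdot,\cdot]\rangle$ has rank at most $2$, so its Pfaffians of order $4$ vanish. Thus, as polynomials on $\hg^*$,
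\[
z\cdot[u,v]=[x,u]\cdot[y,v]-[x,v]\cdot[y,u]\qquad(u,v\in\hg').
\]
All the brackets shown lie in $\hg^3$ and $z$ does not, so both sides vanish. Hence $\hg'$ is abelian and $[x,z]\cdot[y,v]=[x,v]\cdot[y,z]$ for $v\in\hg'$. If $[x,z]$ and $[y,z]$ were linearly independent, unique factorization would show that they span $\hg^3$, giving $n=5$. So we may choose $x,y$ with $[y,z]=0$. Then $[x,z]\ne0$ because $n>3$, and hence $[y,\hg']=0$. Thus $\RR y+\hg'$ is an abelian ideal of codimension one. On it $\ad x$ is nilpotent with range $\hg'$, so it has a single Jordan block, and $\hg\cong\fg_n$.
\end{proof}

\end{document}
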